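\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Real}{\mathbb{R}}

\begin{document}

\title[Drying in the Green-Naghdi equations]{Finite-time drying in the Serre-Green-Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional Serre-Green-Naghdi equations over a flat bottom have solutions which start with strictly positive depth and break down in finite time. The initial data have arbitrarily small energy and are smooth except at one point. They can be taken in $H^{s}\times H^{s+1}$ for any $1/2<s<1$, where the Cauchy problem is locally well-posed. The depth vanishes along a single particle path. We also prove that drying is the only possible singularity, even for smooth data. Both results come from writing the system as an ODE in Lagrangian variables.
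\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Long water waves whose amplitude is comparable to the depth are commonly described by the equations of Serre \cite{Ser53} and Green and Naghdi \cite{GN76} (SGN). Over a flat bottom they read
\begin{equation}\label{eq:SGN}
    h_{t}+(hu)_{x}=0, \qquad h\dot u+\Big(\frac{g}{2}h^{2}+\frac{1}{3}h^{2}\ddot h\Big)_{x}=0, \qquad x\in\Real .
\end{equation}
Here $h>0$ is the depth, which tends to $1$ at infinity, $u$ is the mean horizontal velocity, $g>0$ is gravity, and a dot stands for $\partial_{t}+u\partial_{x}$. The Camassa-Holm and Degasperis-Procesi equations are unidirectional reductions of \eqref{eq:SGN}, cf. \cite{CL09}. Both have breaking waves, and the data which break have been characterized \cite{CE98,McK98,LYY26}.

Much less is known about \eqref{eq:SGN} itself. The Cauchy problem is locally well-posed for $(h-1,u)\in H^{s}\times H^{s+1}$ with $s>3/2$, see \cite{Li06,AL08,Isr11}, and Inci \cite{Inc24} lowered this to $s>1/2$ by a Lagrangian method. Whether these solutions are global has been an open problem. Bae and Granero-Belinch\'on \cite{BG22} obtained singularities assuming that the surface already touches the bottom, and Guelmame \cite{Gue22} obtained them for modified systems. To our knowledge, no solution of \eqref{eq:SGN} with positive initial depth was known to break down in any class where the problem is well-posed.

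\medskip

The purpose of this paper is to construct such solutions. For each $0<\alpha<1/2$ we find data with
\begin{equation*}
    \inf h_{0}>0, \qquad h_{0}-1,\ \partial_{x}u_{0}\in C^{\alpha}\cap H^{1/2+\alpha},
\end{equation*}
whose solution has a finite lifespan $T$ and satisfies $h(t,0)\sim \sigma(T-t)$ for some $\sigma>0$ (Theorem~\ref{thm:main}). Global existence therefore fails in $H^{s}\times H^{s+1}$ for every $1/2<s<1$. We also show that no solution, smooth or not, breaks down while its depth stays away from zero (Theorem~\ref{thm:criterion}). We do not decide whether \emph{smooth} data can dry out.

Our starting point is the method which Escher and Kolev \cite{EK11}, following Ebin and Marsden \cite{EM70}, applied to the Degasperis-Procesi equation. They write the equation as an ODE for the flow map, and use a transported density to get an exact relation, label by label, between the derivatives of this map and the data. Regularity is then neither lost nor gained. For (SGN) the transported density is the depth, and the relation is a scalar Newton equation for each column of water. The columns interact only through a pressure which is two derivatives smoother than they are. Fine structure in the data is thus preserved until we want it to act. We use this to let infinitely many nested layers fall one after the other, each lowering the pressure which would stop the next. The idea of producing a singularity from H\"older data by infinitely many separated scales is borrowed from the work of C\'ordoba, Mart\'inez-Zoroa and Zheng on the Euler equations \cite{CMZ25}, which followed Elgindi's $C^{1,\alpha}$ singularity \cite{Elg21}.

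\medskip

Section~\ref{sec:ode} contains the Lagrangian formulation and the breakdown criterion. In Section~\ref{sec:data}, we introduce a family of initial data and select one of them by a fixed point argument. In Section~\ref{sec:layers}, we describe the motion of the fluid under some assumptions on the pressure. These are verified in Section~\ref{sec:breakdown}, where the main theorem is proved. Section~\ref{sec:smooth} comments on smooth data.

\section{The Green-Naghdi equations as an ODE}
\label{sec:ode}

We take $\sqrt{3}\,x$ and $\sqrt{3g/2}\;t$ as new variables and rescale $u$ accordingly. The second equation of \eqref{eq:SGN} becomes $h\dot u+p_{x}=0$, with the pressure $p=h^{2}(1+\ddot h)$. Since $\ddot h=2hu_{x}^{2}-h(\dot u)_{x}$, we arrive at a well-known nonlocal form (see for instance \cite{GNST20}):
\begin{equation}\label{eq:nonlocal}
    h_{t}+(hu)_{x}=0,\qquad u_{t}+uu_{x}=-\frac{p_{x}}{h},\qquad
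    -\Big(\frac{p_{x}}{h}\Big)_{x}+\frac{p}{h^{3}}=\frac1h+2u_{x}^{2}.
\end{equation}
Let $X=L^{2}(\Real)\cap C_{0}(\Real)$, where $C_{0}$ denotes the continuous functions vanishing at infinity. It is a Banach algebra.

\begin{definition}
A \emph{strong solution} on $[0,T)$ is a pair $(h,u)$ with $h>0$ and $h-1,u,u_{x}\in C([0,T),X)$ which satisfies \eqref{eq:nonlocal} in the sense of distributions, $p$ being the bounded solution of the third equation.
\end{definition}

Every solution which is continuous in $H^{s}\times H^{s+1}$, $s>1/2$, is a strong solution.

We label particles by mass. Let $\varphi_{0}$ be the inverse of $x\mapsto\int_{0}^{x}h_{0}$ and let $\varphi(t,y)$ be the trajectory of $u$ issued from $\varphi_{0}(y)$. From now on $h$ and $p$ are regarded as functions of $(t,y)$, unless the variable $x$ is mentioned. The dot is then the time derivative at fixed $y$.

\begin{proposition}\label{prop:ode}
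Strong solutions with data $(h_{0},u_{0})$ correspond bijectively to the solutions, with $h>0$ and $(h-1,\dot h)\in X\times X$, of
\begin{gather}
    \ddot h=\frac{p}{h^{2}}-1, \label{eq:newton}\\
    -p_{yy}+\frac{p}{h^{4}}=f,\qquad f:=\frac{1}{h^{2}}+\frac{2\dot h^{2}}{h^{3}}, \label{eq:pressure}
\end{gather}
with data $(h_{0},-h_{0}\partial_{x}u_{0})\circ\varphi_{0}$. Moreover the energy
\begin{equation*}
    E=\int_{\Real}\Big(\frac12\varphi_{t}^{2}+\frac12\dot h^{2}+\frac{(h-1)^{2}}{h}\Big)\,dy
\end{equation*}
is conserved.
\end{proposition}

\begin{proof}
For a strong solution $u$ is of class $C^{1}$, and conservation of mass reads $h\varphi_{y}=1$. Hence $\partial_{y}=h^{-1}\partial_{x}$ and $u_{x}=-\dot h/h$. The last two equations of \eqref{eq:nonlocal} become $\varphi_{tt}=-p_{y}$ and \eqref{eq:pressure}. Differentiating the first of them in $y$, we get $(1/h)_{tt}=-p_{yy}$, which by \eqref{eq:pressure} is equivalent to \eqref{eq:newton}.

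Conversely, given a solution of \eqref{eq:newton}--\eqref{eq:pressure}, define $\varphi$ by $\varphi_{tt}=-p_{y}$ with data $(\varphi_{0},u_{0}\circ\varphi_{0})$. Then $\varphi_{y}$ and $1/h$ have the same initial data and the same second time derivative. So they are equal, $\varphi(t)$ is a $C^{1}$ diffeomorphism, and the computation can be reversed. Finally,
\begin{equation*}
    \dot E=\int\Big(-(p-1)\frac{\dot h}{h^{2}}+\dot h\Big(\frac{p}{h^{2}}-1\Big)+\dot h\Big(1-\frac1{h^{2}}\Big)\Big)dy=0. \qedhere
\end{equation*}
\end{proof}

The operator $-\partial_{y}^{2}+h^{-4}$ has a bounded inverse on $X$, which depends smoothly on $h$, and it sends $p-1$ to $f-h^{-4}\in X$. Hence $p-1$, $p_{y}$ and $p_{yy}$ are smooth functions of $(h,\dot h)$ with values in $X$, and \eqref{eq:newton} is an ODE with a smooth vector field. By the Cauchy-Lipschitz theorem there is a unique maximal strong solution, on an interval $[0,T)$, and it depends continuously on the data. The maximum principle gives
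\begin{equation}\label{eq:maximum}
    0<p\le\sup_{y}\,(h^{2}+2h\dot h^{2}).
\end{equation}
In particular, \emph{$\dot h+t$ increases along every particle path}.

\begin{corollary}\label{cor:regularity}
Let $\mathcal{Y}$ be one of the spaces $C^{\alpha}$, $H^{s}$ $(0<\alpha,s<1)$ or $C^{k}_{b}$ $(k\ge1)$. If $h-1$ and $u_{x}$ belong to $\mathcal{Y}$ at one time, they are locally bounded in $\mathcal{Y}$ on $[0,T)$.
\end{corollary}

\begin{proof}
Since $\varphi_{y}=1/h$, we may work with $(h,\dot h)$ in the variable $y$. Let $\Delta$ denote the difference of the values at two labels. On a compact time interval, Gronwall's lemma applied to \eqref{eq:newton} gives, for any two times $t,t'$,
\begin{equation*}
    |\Delta h(t)|+|\Delta\dot h(t)|\le C\Big(|\Delta h(t')|+|\Delta\dot h(t')|+\int|\Delta p|\,dt\Big).
\end{equation*}
As $p-1$ is bounded in $H^{2}\cap C^{2}_{b}$, this settles the cases $C^{\alpha}$ and $H^{s}$. If $(h,\dot h)$ is bounded in $C_{b}^{k-1}$, then $p$ is bounded in $C_{b}^{k+1}$, and \eqref{eq:newton}, seen as a scalar ODE with parameter $y$, propagates $C_{b}^{k}$. We conclude by induction on $k$.
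\end{proof}

\begin{theorem}\label{thm:criterion}
If the lifespan $T$ of a strong solution is finite, then the infimum of $h$ on $[0,T)\times\Real$ is zero.
\end{theorem}

\begin{proof}
Suppose that $h$ is bounded below. Conservation of $E$ and Jensen's inequality give, on every interval $I$ of length one,
\begin{equation*}
    \int_{I}f\,dy\le C,\qquad \int_{I}h\,dy\le C,\qquad \int_{I}h^{-4}\,dy\ge c>0,
\end{equation*}
uniformly in time. If $M=\sup p(t)>1$, it is attained at some $y_{0}$. Since $p_{yy}\ge-f$, we have $M-C\le p\le M$ for $|y-y_{0}|\le2$. Test \eqref{eq:pressure} with a translate $\chi\ge0$ of a fixed bump function, supported in this interval and equal to $1$ for $|y-y_{0}|\le1$. We get
\begin{equation*}
    c(M-C)\le\int\chi\,ph^{-4}=\int\chi f+\int\chi''(p-M)\le C .
\end{equation*}
Thus $p$ is bounded, and so are $\ddot h$, $\dot h$ and $h$ on $[0,T)$. Together with the energy, this shows that the solution and the vector field stay bounded in $X\times X$. The solution has a limit at $T$, with positive depth, and can be continued.
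\end{proof}

\section{A family of initial data}
\label{sec:data}

Let us first describe the mechanism informally. On a very short interval of labels, $p$ is nearly constant and, by \eqref{eq:pressure}, close to $\int f/\int h^{-4}$. A thin, slow layer makes this quotient small. A much lighter layer falling next to it is then braked only very close to the bottom. It does not bounce, but goes on thinning like $1/t$, and lowers the pressure further for the next layer.

Fix $\kappa\in(0.49,0.5)$ and put $\nu=1-2\kappa$ and $\gamma=2+2\nu=4-4\kappa$. Define
\begin{equation*}
    \ell_{n}=2^{-n^{2}},\qquad R_{n}=4^{n},\qquad K_{n}=R_{n}^{\kappa},\qquad
    \eta_{n}=\frac{\ell_{n}}{K_{n}},\qquad d_{n}=\frac{\ell_{n}}{K_{n}^{2}},
\end{equation*}
so that $\ell_{n+1}=\ell_{n}/(2R_{n})$. The $n$-th layer will fall from depth $\ell_{n}$, be braked at depth $\eta_{n}$ and end near depth $d_{n}$.

Let $N$ be a large integer. All indices are at least $N-1$. The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\kappa$. We write $o(1)$ for a quantity which tends to $0$ as $N\to\infty$, uniformly in everything else. We use repeatedly that $R_{n}^{C}\ell_{n}^{c}=o(1)$ for any fixed $c$ and $C$.

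Given $\rho=(\rho_{n})_{n\ge N}$ in the compact convex set $Q=\prod_{n\ge N}[1/2,2]$, define masses by
\begin{equation*}
    \mu_{N-1}=\ell_{N-1}^{\gamma},\qquad \mu_{n}=\rho_{n}\Big(\frac{\eta_{n}}{d_{n-1}}\Big)^{4}\mu_{n-1}.
\end{equation*}
Since $(\eta_{n}/d_{n-1})^{4}=2^{-12\kappa}(\ell_{n}/\ell_{n-1})^{\gamma}$, we have
\begin{equation}\label{eq:masses}
    \mu_{n+1}\asymp R_{n}^{-\gamma}\mu_{n},\qquad R_{n}^{-4}\ell_{n}^{\gamma}\le\mu_{n}\le\ell_{n}^{\gamma}.
\end{equation}

Let $B',A_{N-1},B_{N-1},A_{N},B_{N},\dots$ be symmetric pairs of closed intervals, placed next to each other in this order from the outside inwards and accumulating at $y=0$, with total lengths
\begin{equation*}
    |A_{n}|=\mu_{n},\qquad |B_{n}|=R_{n}^{-50}\mu_{n},\qquad |B'|=|B_{N-1}| .
\end{equation*}
Together with $0$ they fill an interval $[-Y,Y]$. The initial value $(h_{0},h_{1})$ of $(h,\dot h)$ is the even function of $y$ defined as follows.
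\begin{enumerate}
    \item It equals $(2\ell_{N},-1)$ at $y=0$, and $(2\ell_{N}-\ell_{n},-1)$ on $A_{n}$ for $n\ge N$. On $B_{n}$, $n\ge N$, it runs along the segment joining the two adjacent values.
    \item It equals $(d_{N-1},0)$ on $A_{N-1}$. Going outwards through $B_{N-1}$, it runs along the polygon
    \[
        (\ell_{N},-1)\to(\eta_{N},-1)\to(\eta_{N},0)\to(d_{N-1},0).
    \]
    On $B'$ it runs along the segment from $(d_{N-1},0)$ to $(1,0)$.
    \item For $|y|\ge Y$, $h_{0}=1$ and $h_{1}$ is the multiple of a fixed even bump function, supported in $1<|y|<2$, for which $\int h_{1}h_{0}^{-2}\,dy=0$. This multiple is $O(\mu_{N-1}\eta_{N}^{-2})=o(1)$.
\end{enumerate}
Each segment is parametrized by a rescaled copy of one fixed smooth monotone step function, constant near its endpoints. From now on $B'$ is counted as a part of $B_{N-1}$. We put $L_{n}=A_{n}\cup B_{n}$ and note that $|y|\le\ell_{n}^{\gamma}$ on $L_{n}$. We denote by $y_{n}$ the midpoint of the right half of $A_{n}$.

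The corresponding Eulerian data are given by $\varphi_{0}=\int_{0}^{y}h_{0}^{-1}$ and $u_{0}\circ\varphi_{0}=-\int_{-\infty}^{y}h_{1}h_{0}^{-2}$.

\begin{lemma}\label{lem:data}
The functions $h_{0}-1$ and $u_{0}$ have compact support and are smooth away from the origin, and $E=o(1)$. For $0<\alpha<1/\gamma$ we have $h_{0}-1,\partial_{x}u_{0}\in C^{\alpha}\cap H^{1/2+\alpha}$. The map $\rho\mapsto(h_{0}-1,h_{1})$ is continuous from $Q$ to $X\times X$.
\end{lemma}

\begin{proof}
The first assertions follow from the construction and from $h_{0}\ge\eta_{N}$. In the variable $y$, $h_{1}$ is smooth, and $h_{0}$ is the sum of a smooth function and of $\sum_{n\ge N}(\ell_{n}-\ell_{n+1})\chi_{n}$. Here $0\le\chi_{n}\le1$ is supported in $|y|\le\ell_{n}^{\gamma}$ and $|\chi_{n}'|\le CR_{n}^{54}\ell_{n}^{-\gamma}$. By interpolation, the norm of $\chi_{n}$ in $C^{\alpha}\cap H^{1/2+\alpha}$ is at most $R_{n}^{C}\ell_{n}^{-\gamma\alpha}$, so the series converges in this space. The space is preserved by the bi-Lipschitz map $\varphi_{0}$. Each $\chi_{n}$ depends continuously on $\rho$, and the series converges uniformly in $\rho$.
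\end{proof}

We measure time by the depth $b(t)=h(t,0)$ of the central particle. Let
\begin{equation*}
    \bar b(t)=\min_{0\le t'\le t}\Big(b(t')-\frac{t-t'}{2}\Big).
\end{equation*}
Then $\bar b\le b$, the function $\bar b$ decreases with slope at most $-1/2$, and $\bar b=b$ as long as $\dot b\le-1/2$. For $n\ge N$, \emph{stage $n$} is the set of $t<T$ such that $2\ell_{n+1}<\bar b(t)\le2\ell_{n}$. If it is not empty, it starts at a time $t_{n}$. We have $t_{N}=0$, and we set $t_{N-1}=0$. Notice that
\begin{equation}\label{eq:remaining}
    t-t_{n}\le4\ell_{n}\qquad\text{whenever } t\ge t_{n}\text{ and }\bar b(t)>0 .
\end{equation}
When $t_{n}$ exists, $n\ge N$, we put
\begin{equation*}
    D_{n-1}=h(t_{n},y_{n-1}),\qquad m_{n}=\inf_{[0,t_{n}]\times\Real}h .
\end{equation*}

The mass of each layer has to be matched with the depth actually reached by the previous one. The next lemma does this for all layers at once.

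\begin{lemma}\label{lem:fixed_point}
There is $\rho\in Q$ with the following property. For each $n\ge N$, if $t_{n}$ exists, $m_{n}\ge\ell_{n}^{2}$ and $(d_{n-1}/D_{n-1})^{4}\in[1/2,2]$, then
\begin{equation}\label{eq:matching}
    \mu_{n-1}D_{n-1}^{-4}=\mu_{n}\eta_{n}^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Let $\Pi$ be the nearest point projection onto $[1/2,2]$. Define
\begin{equation*}
    F_{n}(\rho)=1+\theta(m_{n}/\ell_{n}^{2})\Big(\Pi\big((d_{n-1}/D_{n-1})^{4}\big)-1\Big)
\end{equation*}
if $t_{n}$ exists, and $F_{n}(\rho)=1$ otherwise.

If $t_{n}$ exists for some $\rho$, it exists for nearby parameters and varies continuously, by the bound on the slope of $\bar b$. So $F_{n}$ is continuous at $\rho$. If $t_{n}$ does not exist, then $\bar b>2\ell_{n}$ on $[0,T)$ and $T\le4\ell_{N}$. By Theorem~\ref{thm:criterion}, $\inf h(t)<\ell_{n}^{2}/2$ at some $t<T$. This inequality and $\bar b(t)>2\ell_{n}$ persist for nearby parameters, so $F_{n}=1$ near $\rho$.

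Hence $F=(F_{n})$ maps $Q$ continuously into itself. By the Schauder-Tychonoff theorem it has a fixed point, which has the required property.
\end{proof}

We fix this $\rho$ for the rest of the paper.

\section{The motion of the layers}
\label{sec:layers}

Let $P(t)=p(t,0)$. During stage $n$ we write
\begin{equation*}
    a(t)=h(t,y_{n}),\qquad \Lambda=a^{-4}+\eta_{n}^{-4},
\end{equation*}
and we consider the following conditions:
\begin{gather}
    \big|P\Lambda-2\dot a^{2}a^{-3}\big|<R_{n}^{-\nu/2}\big(P\Lambda+K_{n}^{2}\ell_{n}^{-3}\big),\qquad P>\ell_{n}K_{n}^{-7}, \tag{P1}\label{P1}\\
    \sup_{y}p<2,\qquad \sup_{y}|p_{y}|<\ell_{n}^{\gamma-3-\nu}, \tag{P2}\label{P2}\\
    p<P+\ell_{j}^{1+\nu}\quad\text{on } L_{j},\qquad N-1\le j\le n. \tag{P3}\label{P3}
\end{gather}

\begin{definition}
A time $t^{*}\in[0,T)$ is \emph{admissible} if $\bar b(t^{*})>0$ and \eqref{P1}--\eqref{P3} hold on $[0,t^{*})$.
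\end{definition}

In this section $t^{*}$ is admissible, and all statements and time integrals are restricted to $[0,t^{*}]$. Stage $n$ is called \emph{complete} if $t_{n+1}\le t^{*}$. Since $2\gamma-3-\nu=1+3\nu$, the bound on $p_{y}$ shows that during stage $k$
\begin{equation}\label{eq:uniform}
    |p-P|\le\ell_{j}^{\gamma}\ell_{k}^{\gamma-3-\nu}\le\ell_{k}^{1+2\nu}\qquad\text{on } L_{j},\quad j\ge k-2 .
\end{equation}

We begin with a single stage.

\begin{lemma}\label{lem:stage}
Suppose that $b(t_{n})=2\ell_{n}$, and that $a(t_{n})/\ell_{n}$, $-\dot a(t_{n})$ and $-\dot b(t_{n})$ differ from $1$ by at most $\omega\le1/100$. Then the following holds during stage $n$, integrals being taken over this stage.
\begin{enumerate}
    \item $cd_{n}\le a\le2\ell_{n}$ and $\dot a=-q\,a^{2}(a^{4}+\eta_{n}^{4})^{-1/2}$ with $1/2\le q\le2$.
    \item $b\ge c\ell_{n}$ if $t-t_{n}\le\frac32\ell_{n}$, and $a\le Cd_{n}$ otherwise.
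    \item $\bar b=b$, and
    \[
        \int P\,dt\le C\eta_{n}^{2},\qquad \int|\ddot b|\,dt\le K_{n}^{-1.9},\qquad \ell_{n}\int Pb^{-3}\,dt\le K_{n}^{-1.9}.
    \]
    \item If the stage is complete, $\int P\,dt\ge c\eta_{n}^{2}$ and $D_{n}=(1+O(\omega)+o(1))\,d_{n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$ and measure $t-t_{n}$, depths and pressures in units of $\ell$. In these \emph{stage units}, $0\le t\le4$, $\eta=1/K$, $P>K^{-7}$, and \eqref{eq:newton} reads $\ddot h=p/h^{2}-\ell$. Put
\begin{equation*}
    w=(1+\eta^{4}a^{-4})^{1/2},\qquad q=-w\dot a,
\end{equation*}
and consider the maximal interval on which $1/2\le q\le2$. There $a$ decreases and $(1/a)^{\displaystyle\cdot}\le2\eta^{-2}$, so $c\eta^{2}\le a\le2$. By \eqref{eq:uniform}, $\ddot a=(1+O(R^{-1}))Pa^{-2}$, and \eqref{P1} gives
\begin{equation*}
    w^{2}\ddot a=\big(1+O(R^{-\nu/2})\big)\,2\eta^{4}\dot a^{2}a^{-5}+O(R^{-\nu/2})\,\eta^{2}a^{-2}.
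\end{equation*}
Now $2\eta^{4}\dot a^{2}a^{-5}=q\dot w$ and $\eta^{2}a^{-2}\le w$, while $\dot q=-w\ddot a+q\dot w/w$. Therefore
\begin{equation*}
    |\dot q|\le CR^{-\nu/2}\big(\dot w/w+1\big).
\end{equation*}
Since $1\le w\le CK^{2}$, we get $|q-q(0)|\le CR^{-\nu/2}\log K=o(1)$. So $|q-1|\le\omega+o(1)$ on the whole stage, which proves (1).

We have $0\le1+\eta^{2}a^{-2}-w\le\min(1,\eta^{2}a^{-2})$, and the last function has integral $2\eta$ over $a>0$. Integrating $-w\dot a=q$, we obtain
\begin{equation}\label{eq:profile}
    \Big|\frac{\eta^{2}}{a}-a-(t-1)\Big|\le5\omega+o(1).
\end{equation}
Hence $a\le C\eta^{2}$ for $t\ge3/2$. Since $\dot b\ge-1-\omega-4\ell$, we also have $b\ge0.4$ for $t\le3/2$. This is (2).

By \eqref{P1},
\begin{equation}\label{eq:P_upper}
    P\le C\big(\dot a^{2}a^{-3}+\eta^{-2}\big)\frac{a^{4}\eta^{4}}{a^{4}+\eta^{4}}.
\end{equation}
As $-2\le\dot a<0$, it follows that
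\begin{equation*}
    \int P\,dt\le C\int_{0}^{\infty}\frac{a\eta^{4}}{a^{4}+\eta^{4}}\,da+C\eta^{2}\le C\eta^{2}.
\end{equation*}
For $t\ge3/2$, (1), (2) and \eqref{eq:P_upper} give $P\le CK^{-6}$. Moreover $b\ge\bar b\ge1/R$ during the stage. Since $2/\kappa<4.09$, we find
\begin{equation*}
    \int|\ddot b|\,dt\le CK^{-2}+CK^{-6}R^{2}+4\ell\le K^{-1.9}.
\end{equation*}
Thus $\dot b\le-1/2$ and $\bar b=b$. Then $\int b^{-3}dt\le CR^{2}$, and the same splitting gives the last bound of (3).

A complete stage has length $2+O(\omega)+o(1)$, so \eqref{eq:profile} gives the value of $D_{n}$. While $a$ decreases from $a(0)$ to $\eta$, the velocity $\dot a$ increases from $\dot a(0)$ to $-q/\sqrt2$, that is, by at least $1/4$. During this time $P\ge\frac12a^{2}\ddot a\ge\frac12\eta^{2}\ddot a$. Hence $\int P\,dt\ge\eta^{2}/8$.
\end{proof}

The next lemma says that two falling particles keep the difference of depth which they had initially, as long as neither comes too close to the bottom.

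\begin{lemma}\label{lem:comparison}
Suppose that $[0,t)$ meets only the stages $N,\dots,m$, and that conclusion (3) of Lemma~\ref{lem:stage} holds for them. Let $j\ge m-1$, $y\in L_{j}$ and $y'\in L_{j}\cup\{0\}$, with $h_{1}(y)=h_{1}(y')=-1$. Assume that on $[0,t)$
\begin{equation*}
    h(\cdot,y)\ge K_{k}^{-3/4}\,b\quad\text{during stage }k,\qquad h(\cdot,y')\ge b/3 .
\end{equation*}
Then $Z=h(\cdot,y')-h(\cdot,y)$ satisfies
\begin{equation*}
    |Z(t)-Z(0)|+\ell_{m}|\dot Z(t)|\le o(1)|Z(0)|+\ell_{j}^{1+2\nu}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:newton} and \eqref{eq:uniform}, $|\ddot Z|\le\beta|Z|+e$, where during stage $k$
\begin{equation*}
    \beta=CK_{k}^{3/2}Pb^{-3},\qquad e=CK_{k}^{3/2}\ell_{k+1}^{-2}\,\ell_{j}^{\gamma}\ell_{k}^{\gamma-3-\nu}.
\end{equation*}
Writing $\int_{k}$ for the integral over stage $k$, we have
\begin{equation*}
    \sum_{k\le m}\ell_{k}\int_{k}\beta\le C\sum_{k\ge N}K_{k}^{-0.4}=o(1),\qquad
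    \sum_{k\le m}\ell_{k}\int_{k}e\le R_{j}^{C}\ell_{j}^{1+3\nu}.
\end{equation*}
We integrate twice, using $\dot Z(0)=0$ and \eqref{eq:remaining}. This gives, on $[0,t]$,
\begin{equation*}
    |Z-Z(0)|+\ell_{m}|\dot Z|\le o(1)\sup_{[0,t]}|Z|+R_{j}^{C}\ell_{j}^{1+3\nu},
\end{equation*}
and the lemma follows.
\end{proof}

We call $\{0\}\cup\bigcup_{j>n}L_{j}$ the \emph{core} of stage $n$.

\begin{corollary}\label{cor:core}
Every stage satisfies the hypothesis of Lemma~\ref{lem:stage} with $\omega=o(1)$. During each stage, $b/3\le h\le b$ and $\dot h=-1+o(1)$ on its core.
\end{corollary}

\begin{proof}
The hypothesis holds at $t_{N}$ with $\omega=0$. Suppose that it holds up to stage $n$ with $\omega\le1/100$. Then $|\dot b+1|\le\sum_{k\ge N}K_{k}^{-1.9}$ until the end of this stage. For $y\in L_{j}$, $j>n$, the initial gap $\delta=b(0)-h_{0}(y)$ lies in $[\ell_{j+1},\ell_{j}]$, so that $\delta\le b/2$. Lemma~\ref{lem:comparison} with $y'=0$ and a continuity argument give
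\begin{equation*}
    b-h=(1+o(1))\,\delta,\qquad \dot h=\dot b+o(1).
\end{equation*}
This is the assertion on the core. For $y=y_{n+1}$ and $t=t_{n+1}$, it is the hypothesis for stage $n+1$. These $o(1)$ terms come only from Lemma~\ref{lem:stage}(3), which does not involve $\omega$, so they are uniform in $n$.
\end{proof}

We now show that $A_{n}$ moves as one block and is frozen after its stage.

\begin{lemma}\label{lem:plateau}
During stage $n$ we have, on $A_{n}$,
\begin{equation*}
    h=(1+O(R_{n}^{-1}))\,a,\qquad \dot h=(1+O(R_{n}^{-1}))\,\dot a .
\end{equation*}
For $t\ge t_{j+1}$ we have $D_{j}=(1+o(1))d_{j}$ and, on $A_{j}$,
\begin{equation*}
    h=(1+O(R_{j}^{-1}))\,D_{j},\qquad |\dot h|\le CK_{j}^{-2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $y\in A_{n}$ and $Z=h(\cdot,y)-h(\cdot,y_{n})$. These two particles have the same initial data. By Lemma~\ref{lem:comparison} and Corollary~\ref{cor:core}, $|Z|+|\dot Z|\le\ell^{2\nu}$ at the start of stage $n$, in stage units. Let $\lambda=a(a^{4}+\eta^{4})^{-1/2}$. By Lemma~\ref{lem:stage}(1) and \eqref{eq:P_upper},
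\begin{equation*}
    c\le\lambda\le K,\qquad -\dot a/a=q\lambda,\qquad |\dot\lambda|\le2\lambda^{2},\qquad Pa^{-3}\le C\lambda^{2}.
\end{equation*}
As long as $|Z|\le a/2$, we have $|\ddot Z|\le C\lambda^{2}|Z|+CK^{4}\ell^{2\nu}$ by \eqref{eq:uniform}. So $W=|\dot Z|+\lambda|Z|$ satisfies $\dot W\le C\lambda W+CK^{4}\ell^{2\nu}$. Since $\int\lambda\,dt\le C\log K$, we get $W\le R^{C}\ell^{2\nu}$. But $a$ and $|\dot a|$ are at least $cK^{-2}$, which proves the first assertion.

The second assertion holds at $t_{j+1}$. This follows from the first one and Lemma~\ref{lem:stage}, or from the data if $j=N-1$. Afterwards, as long as $h\ge d_{j}/2$, \eqref{P3} and \eqref{eq:remaining} give
\begin{equation*}
    \int_{t_{j+1}}^{t}|\ddot h|\le Cd_{j}^{-2}\big(\eta_{j+1}^{2}+\ell_{j}^{1+\nu}\ell_{j+1}\big)+4\ell_{j+1}
    \le CK_{j}^{2}R_{j}^{-2}\le CK_{j}^{-2}.
\end{equation*}
So $h$ changes by at most $CK_{j}^{-2}\ell_{j+1}\le Cd_{j}/R_{j}$.
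\end{proof}

The sets $B_{j}$ have so little mass that crude bounds suffice. We must however make sure that none of their particles approaches the bottom at a late stage.

\begin{lemma}\label{lem:transition}
For $t\ge t_{j}$ we have $h\ge\ell_{j}R_{j}^{-6}$ and $|\dot h|\le R_{j}^{12}$ on $B_{j}$.
\end{lemma}

\begin{proof}
Fix $y\in B_{j}$ and put $r=\ell_{j}R_{j}^{-6}$, $\zeta=K_{j}^{-3/4}$. We have $h_{0}\ge2r$, and $\dot h\ge-2$ because $\dot h+t$ increases.

1) During the stages $k\le j+2$, \eqref{P1} and \eqref{eq:uniform} give $p\ge P/2\ge40r$. So $\ddot h\ge9/r$ whenever $h\le2r$. A descent from $2r$ to $r$ would last at least $r/2$ and would end with $\dot h\ge-2+9/2>0$, which is impossible. Hence $h\ge r$ up to $t_{j+3}$.

2) We claim that $\dot h\ge-3\zeta$ for $t\ge t_{j+2}$. If $h_{1}(y)=0$, this follows from $\dot h\ge-t$. Otherwise, we show that there is a time $t'\in[t_{j},t_{j+2})$ such that
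\begin{equation}\label{eq:low}
    h(t')\le\zeta\,b(t'),\qquad b(t')\ge\ell_{j+1}/2 .
\end{equation}
If $h_{0}(y)=\eta_{N}$, take $t'=0$. In the remaining case, $h_{1}(y)=-1$ and the initial gap $\delta=b(0)-h_{0}(y)$ lies in $[\ell_{j+1},\ell_{j}]$. By Lemma~\ref{lem:comparison}, $b-h=(1+o(1))\delta$ as long as $t\le t_{j+2}$ and $h>K_{k}^{-3/4}b$, where $k$ is the current stage. Since $b(t_{j+2})=o(1)\,\delta$, the latter inequality fails at a first time $t'<t_{j+2}$. Then $b(t')=(1+o(1))\delta$. So $t'\ge t_{j}$, and \eqref{eq:low} holds.

Now $t_{j+2}-t'\ge b(t')/2$ and $h>0$, so the mean of $\dot h$ on $[t',t_{j+2}]$ is at least $-2\zeta$. As $\dot h+t$ increases, $\dot h\ge-2\zeta-4\ell_{j}\ge-3\zeta$ afterwards.

3) Suppose that $h(t)\le\zeta\ell_{j+2}$ at some $t\ge t_{j+3}$. By 2) and \eqref{eq:remaining}, $h\le13\zeta\ell_{j+2}$ throughout stage $j+2$. Lemma~\ref{lem:stage}(4) then gives
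\begin{equation*}
    \dot h(t)\ge-3\zeta+c\,\frac{\eta_{j+2}^{2}}{\zeta^{2}\ell_{j+2}^{2}}-4\ell_{j+2}
    \ge cK_{j}^{-1/2}-4K_{j}^{-3/4}>0 .
\end{equation*}
Since $r<\zeta\ell_{j+2}$, the bound $h\ge r$ persists after $t_{j+3}$.

4) We have $\dot h(t_{j})\le0$, by Corollary~\ref{cor:core} or by the choice of the data. By \eqref{P3}, $\int_{t_{j}}^{t}p\le C\eta_{j}^{2}+4\ell_{j}^{2+\nu}\le\ell_{j}^{2}$. Hence $\dot h\le\ell_{j}^{2}/r^{2}=R_{j}^{12}$.
\end{proof}

\section{Breakdown in finite time}
\label{sec:breakdown}

We now recover the pressure from the motion of the layers.

\begin{proposition}\label{prop:closing}
If $N$ is large enough and $t^{*}$ is admissible, then \eqref{P1}--\eqref{P3} hold at $t^{*}$.
\end{proposition}

\begin{proof}
Let $t^{*}$ belong to stage $n$. Everything is evaluated at $t^{*}$, and the index $n$ is omitted from $R$, $K$, $\ell$, $\eta$, $d$ and $\mu$. By Section~\ref{sec:layers}, $D_{n-1}=(1+o(1))d_{n-1}$ and $m_{n}\ge\ell^{2}$; for the labels $|y|\ge Y$ see 1) below. So \eqref{eq:matching} holds.

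1) \emph{The exterior.} We have $p\le2$ on $[0,t^{*}]$, by continuity if $t^{*}>0$ and by \eqref{eq:maximum} if $t^{*}=0$. As $t^{*}\le4\ell_{N}$, equation \eqref{eq:newton} gives $h=1+o(1)$ and $\dot h=o(1)$ for $|y|\ge Y$, up to time $t^{*}$. On these two half-lines $p$ and $p_{yy}$ are therefore bounded, and hence $|p_{y}|\le C$ there.

2) \emph{The source.} Put $\sigma_{j}=\mu_{j}\ell_{j}^{-3}$. By \eqref{eq:masses},
\begin{equation*}
    \sigma_{j+1}/\sigma_{j}\asymp R_{j}^{1-2\nu}=R_{j}^{-\nu}K_{j}^{2}.
\end{equation*}
By Corollary~\ref{cor:core} and Lemmas~\ref{lem:plateau} and \ref{lem:transition}, the integral of $f$ is at most $C\sigma_{n+1}$ on the core, at most $CK_{j}^{2}\sigma_{j}$ on $A_{j}$ for $j<n$, and at most $CR_{j}^{-8}\sigma_{j}$ on $B_{j}$ for $j\le n$. The integral of $h^{-2}$ on $A_{n}$ is at most $\sigma_{n}$. Hence
\begin{equation}\label{eq:source}
    \int_{-Y}^{Y}f\,dy=(1+O(R^{-1}))\,2\mu\dot a^{2}a^{-3}+S,\qquad 0\le S\le CR^{-\nu}K^{2}\sigma_{n}.
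\end{equation}
By Lemma~\ref{lem:stage}(1),
\begin{equation}\label{eq:main_source}
    c\ell^{-3}\le\dot a^{2}a^{-3}=\frac{q^{2}a}{a^{4}+\eta^{4}}\le C\eta^{-3}.
\end{equation}

3) \emph{The gradient.} Since $p_{yy}\ge-f$, step 1) gives for $|y|\le Y$
\begin{equation*}
    -C-\int_{-Y}^{y}f\le p_{y}(y)\le C+\int_{y}^{Y}f .
\end{equation*}
Thus $|p_{y}|\le R^{C}\ell^{\gamma-3}$. This proves the second half of \eqref{P2}, and with it \eqref{eq:uniform} at $t^{*}$. If $y>0$ lies in $L_{k}$, $k\le n$, the upper bound involves only the layers of index at most $k$, so $p_{y}(y)\le R_{k}^{C}\ell_{k}^{\gamma-3}$. We integrate from $0$ and use that $p$ is even. On $L_{j}$, $j\le n$, we get
\begin{equation*}
    p-P\le\sum_{k=j}^{n}R_{k}^{C}\ell_{k}^{2\gamma-3}\le R_{j}^{C}\ell_{j}^{1+4\nu}<\ell_{j}^{1+\nu},
\end{equation*}
which is \eqref{P3}.

4) \emph{The potential.} By Lemma~\ref{lem:plateau} and \eqref{eq:matching},
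\begin{equation*}
    \int_{A_{n}\cup A_{n-1}}h^{-4}\,dy=(1+O(R^{-1}))\,\mu\Lambda .
\end{equation*}
The rest of $[-Y,Y]$ contributes at most $CK^{-4}\mu\Lambda\le CR^{-1}\mu\Lambda$. Indeed, the sets $A_{j}$ with $j\le n-2$ contribute at most $C\mu_{n-1}\eta_{n-1}^{-4}$, and the sets $B_{j}$ with $j\le n$ at most $C\mu\ell^{-4}$. Both quantities are $O(K^{-4}\mu\eta^{-4})$. The core contributes at most $C\mu_{n+1}b^{-4}$, and we use Lemma~\ref{lem:stage}(2). If $b\ge c\ell$, this is at most $C\mu\ell^{-4}$. Otherwise $a\le Cd$, and it is at most
\begin{equation*}
    C\mu_{n+1}\ell_{n+1}^{-4}\le CK^{4}\mu\ell^{-4}\le CK^{-4}\mu a^{-4}.
\end{equation*}

On the core and on $L_{n}\cup L_{n-1}$ we have $|p-P|\le\ell^{1+2\nu}$. On $L_{j}$, $j\le n-2$, we have $|p-P|\le P+\ell_{j}^{1+\nu}$, because $p>0$. Moreover, the integral of $h^{-4}$ is at most $R_{j}^{C}\ell_{j}^{\gamma-4}$ on $L_{j}$, $j\le n$, and at most $R^{C}\ell^{\gamma-4}$ on the core. Since $\sum_{j\le n}R_{j}^{C}\ell_{j}^{\gamma-3+\nu}\le\sigma_{n}/R$, we obtain
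\begin{equation}\label{eq:potential}
    \int_{-Y}^{Y}p\,h^{-4}\,dy=(1+O(R^{-1}))\,\mu P\Lambda+O(\sigma_{n}/R).
\end{equation}

5) \emph{The balance.} Integrate \eqref{eq:pressure} over $[-Y,Y]$. The boundary terms are $O(1)$, hence $O(\sigma_{n}/R)$. From \eqref{eq:source} and \eqref{eq:potential},
\begin{equation*}
    P\Lambda=(1+O(R^{-1}))\big(2\dot a^{2}a^{-3}+S/\mu\big)+O(R^{-1}\ell^{-3}).
\end{equation*}
This gives the first inequality of \eqref{P1}, even with $CR^{-\nu}$ in place of $R^{-\nu/2}$. Since $S\ge0$ and $cd\le a\le2\ell$, \eqref{eq:main_source} also gives
\begin{equation*}
    P\ge c\,\frac{a^{5}\eta^{4}}{(a^{4}+\eta^{4})^{2}}\ge c\min\big(\eta^{4}a^{-3},\,a^{5}\eta^{-4}\big)\ge c\,\ell K^{-6}>\ell K^{-7}.
\end{equation*}
Finally, \eqref{P1} and \eqref{eq:main_source} give $P\le C\eta$, so $p(\pm Y)<1$ by \eqref{P3}. The maximum principle on $|y|\ge Y$ and step 1) show that $\sup p\le1+o(1)$. This completes the proof of \eqref{P2}.
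\end{proof}

The main result follows. It is stated in the Eulerian variable $x$.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1/2$, $s=1/2+\alpha$ and $\varepsilon>0$. There are initial data $(h_{0},u_{0})$ with $\inf h_{0}>0$ and $E<\varepsilon$, such that $h_{0}-1$ and $u_{0}$ have compact support and are smooth on $\Real\setminus\{0\}$, with the following properties. The strong solution of \eqref{eq:SGN} has a finite lifespan $T$, and
\begin{equation*}
    (h-1,u)\in C\big([0,T),\,(H^{s}\cap C^{\alpha})\times(H^{s+1}\cap C^{1,\alpha})\big).
\end{equation*}
The functions $h$ and $u$ are bounded on $[0,T)\times\Real$, and there is $\sigma>0$ such that
\begin{equation*}
    \lim_{t\to T}\frac{h(t,0)}{T-t}=\sigma,\qquad \lim_{t\to T}\,(T-t)\,u_{x}(t,0)=1 .
\end{equation*}
Along every particle path other than $x=0$, the depth stays bounded away from zero.
\end{theorem}

\begin{proof}
Choose $\kappa$ so close to $1/2$ that $\alpha<1/\gamma$. Take $N$ large, and take the data selected in Lemma~\ref{lem:fixed_point}. Their properties are given by Lemma~\ref{lem:data}. Corollary~\ref{cor:regularity}, applied with an exponent in $(\alpha,1/\gamma)$, and interpolation with $X$ give the continuity in time.

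The time $0$ is admissible. Let $t^{\sharp}\le4\ell_{N}$ be the supremum of the admissible times, and suppose that $t^{\sharp}<T$. Since $\bar b=b$ at admissible times, $\bar b(t^{\sharp})=b(t^{\sharp})>0$. So $t^{\sharp}$ is admissible. By Proposition~\ref{prop:closing}, the finitely many strict inequalities \eqref{P1}--\eqref{P3} hold at $t^{\sharp}$. By continuity they hold a little longer, within the same stage, which is a contradiction. Hence $T=t^{\sharp}\le4\ell_{N}$, and the estimates of Section~\ref{sec:layers} hold on $[0,T)$.

If only finitely many stages occurred, these estimates would bound $h$ from below, contrary to Theorem~\ref{thm:criterion}. So all stages occur and $b(t)\to0$ as $t\to T$. The function $\dot b+t$ increases and $\dot b=-1+o(1)$, so $\dot b$ has a negative limit $-\sigma$. By symmetry the central particle stays at $x=0$, where $h=b$ and $u_{x}=-\dot b/b$. This gives the two limits.

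Lemmas~\ref{lem:plateau} and \ref{lem:transition}, with step 1) of Proposition~\ref{prop:closing}, bound the depth of every other particle from below. Together with Corollary~\ref{cor:core} and \eqref{eq:remaining}, they also give $h\le2$. Finally, $\varphi_{tt}=-p_{y}$, and \eqref{P2} gives $\int_{0}^{T}\sup|p_{y}|\,dt\le4\sum_{n}\ell_{n}^{\nu}$. So $u$ is bounded.
\end{proof}

\section{The case of smooth data}
\label{sec:smooth}

The restriction $\alpha<1/2$ comes from the inequality $\gamma>2$. It makes the mass of a layer small compared with the square of its depth, which is why the pressure is nearly constant across the layer. The construction therefore does not reach the range $s\ge1$, and it remains open whether a smooth solution can dry out in finite time.

For smooth data, Corollary~\ref{cor:regularity} and Theorem~\ref{thm:criterion} reduce global regularity to a lower bound for the depth. Such a bound cannot depend only on the energy, the initial minimum of the depth and the norms considered here.

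\begin{corollary}
Let $0<\alpha<1/2$ and $s=1/2+\alpha$. There are $T>0$ and smooth data $(h_{0}^{k},u_{0}^{k})$ with the following properties. The sequence $(h_{0}^{k}-1,u_{0}^{k})$ is bounded in $(H^{s}\cap C^{\alpha})\times(H^{s+1}\cap C^{1,\alpha})$ and $\inf_{k,x}h_{0}^{k}>0$. But the infimum of the depth $h^{k}$, over the part of $[0,T)\times\Real$ where the solution exists, tends to $0$ as $k\to\infty$.
\end{corollary}

\begin{proof}
Mollify the data of Theorem~\ref{thm:main}, and use the continuous dependence in $X\times X$ on compact subintervals of $[0,T)$.
\end{proof}

\end{document}
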